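\documentclass[10pt, letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\fillvol}{\operatorname{Fillvol}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\NN}{{\mathbf N}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\bdry}{\partial}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\rstr}{\:\mbox{\rule{0.1ex}{1.2ex}\rule{1.1ex}{0.1ex}}\:}

\begin{document}

\title[A short proof of Wenger's compactness theorem]{A short proof of compactness for integral currents with bounded diameter and mass}
\author{Claude}
\date{Autonomous unpublished manuscript}


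\begin{abstract}
Wenger's compactness theorem states that integral currents in varying metric spaces, with bounded mass, boundary mass and diameter, subconverge in the flat distance after isometric embedding into a common space. We give a short proof which rests on slicing and coning. A single induction on the dimension shows that an integral current in a Banach space is flat close to a polyhedral chain whose number of simplices is bounded independently of the space. The theorem then follows from the Arzel\`a--Ascoli theorem. The isoperimetric inequality of Gromov and Wenger is not assumed; it comes out of the same induction.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Wenger-cpt}, Wenger found a counterpart of Gromov's compactness theorem \cite{Gromov-growth} which requires no bound on covering numbers. For closed oriented Riemannian $k$-manifolds it says that bounds on volume and diameter alone suffice to embed a subsequence isometrically into one metric space so that it converges there, as a sequence of cycles, in the filling volume distance. This is the basic compactness result for the intrinsic flat distance of Sormani and Wenger \cite{Sormani-Wenger}.

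The purpose of this article is to give a short proof of the theorem in its general form \cite[Theorem 1.2]{Wenger-cpt}, which concerns the integral currents of Ambrosio and Kirchheim \cite{AK}. We write $\I_k(X)$ for the group of integral $k$-currents in a complete metric space $X$ and $\M$ for the mass, and we put $\NN(T):=\M(T)+\M(\bdry T)$. For $k=0$ we agree that $\bdry T=0$.

\begin{thm}[Wenger]\label{thm:compactness}
Fix $k\geq 0$ and $C,D>0$. For each $n\in\N$ let $X_n$ be a complete metric space and let $T_n\in\I_k(X_n)$ satisfy $\NN(T_n)\leq C$ and $\diam(\spt T_n)\leq D$. Then one can find a subsequence $(n_j)$, a Banach space $Z$, isometric embeddings $\varphi_j\colon X_{n_j}\hookrightarrow Z$ and $T\in\I_k(Z)$ such that
\[
 \F(T-\varphi_{j\#}T_{n_j})\to 0.
\]
If all $T_n$ are cycles, then also $\fillvol(T-\varphi_{j\#}T_{n_j})\to 0$.
\end{thm}

Here the flat norm and the filling volume of $S\in\I_k(Z)$ are
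\begin{align*}
 \F(S)&:=\inf\{\M(U)+\M(V): S=U+\bdry V,\ U\in\I_k(Z),\ V\in\I_{k+1}(Z)\},\\
 \fillvol(S)&:=\inf\{\M(V): S=\bdry V,\ V\in\I_{k+1}(Z)\}.
\end{align*}

We deduce Theorem~\ref{thm:compactness} from our second theorem. A \emph{polyhedral chain} $P$ is a finite sum of oriented affine simplices, repetitions being allowed, and $|P|$ is the least number of terms in such a sum.

\begin{thm}\label{thm:approx}
For all $k\geq0$ and $C,\varepsilon>0$ there is a constant $K=K(k,C,\varepsilon)>0$ with the following property. If $Y$ is a closed convex subset of a Banach space and $T\in\I_k(Y)$ satisfies $\NN(T)\leq C$, then there is a polyhedral $k$-chain $P$ in $Y$ with
\[
 |P|\leq K\,\NN(T)\qquad\text{and}\qquad \F(T-P)\leq\varepsilon\,\NN(T),
\]
where the flat norm is computed in $Y$.
\end{thm}

This resembles the deformation theorems of \cite{Federer-Fleming} and \cite{BWY}. It gives less information about $P$, but its constant does not depend on any dimension of the ambient space. The factor $\NN(T)$ in the two estimates is what drives the proof. Since $|P|$ is an integer, it forces $P=0$ when $\NN(T)$ is small, and this yields the isoperimetric inequality in dimension $k$. That inequality lets us break a $(k+1)$-current into pieces of small diameter whose boundaries have bounded total mass. Approximating these boundaries and taking cones gives Theorem~\ref{thm:approx} in dimension $k+1$.

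\bigskip

The earlier proofs known to us are the one in \cite{Wenger-cpt} and its pointed version by Lang and Wenger \cite{Lang-Wenger}, which uses the same decomposition techniques. The argument of \cite{Wenger-cpt} starts from the isoperimetric inequality of \cite{Wenger-GAFA}. It builds a thick-thin decomposition out of quasi-minimizing fillings, lower density bounds and a Vitali-type covering argument, and iterates it at infinitely many scales, first for $\bdry T_n$ and then for $T_n$. A weak limit is then obtained from the compactness and closure theorems of \cite{AK}, and weak convergence is upgraded to flat convergence by the main theorem of \cite{Wenger-flat}. None of these results is invoked below. Beyond the elementary properties of currents we use only slicing, boundary rectifiability and the cone construction, as stated in Section~\ref{sec:prelim}.

Several of our steps have well-known ancestors. Cutting off a ball, chosen by a differential inequality, and filling its boundary is the method of Gromov \cite{Gromov-filling}, as developed for currents in \cite{AK, Wenger-GAFA, Wenger-cpt}. Cutting off a ball whose boundary is small relative to its volume is the region growing technique of graph theory \cite{Leighton-Rao}. Induction on the dimension by slicing and coning has been used for chains in a fixed compact set and for weakly convergent sequences, see \cite{Adams, Wenger-flat, Marti}. The greedy selection in Section~\ref{subsec:induction} is the usual proof of Ekeland's principle \cite{Ekeland}, and Proposition~\ref{prop:embedding} is a variant of the embedding constructions in \cite{Gromov-growth, Wenger-cpt}. What appears to be new is Theorem~\ref{thm:approx}, together with the observation that both ways of cutting decrease the same quantity $\M(T)+\eta\M(\bdry T)$. This is why no thick part has to be constructed.

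\section{Preliminaries}\label{sec:prelim}

\subsection{Convex sets and Kuratowski embedding}
Throughout, $Y$ denotes a non-empty closed convex subset of a real Banach space, and no constant depends on $Y$. Closed balls $B(x,r)$ in $Y$ are again sets of this kind. For a set $A$, let $l^\infty(A)$ be the space of bounded functions on $A$ with the supremum norm. A metric space $X$ with base point $x_0$ embeds isometrically into $l^\infty(X)$ by $x\mapsto d(x,\cdot)-d(x_0,\cdot)$, and $x_0$ is sent to $0$.

\subsection{Currents in metric spaces}
We follow the definitions and conventions of \cite{AK}. The mass measure $\|T\|$ is concentrated on $\spt T$, and $\|T\rstr A\|=\|T\|\rstr A$ for Borel sets $A$. Currents supported in a closed subset are identified with currents in that subset. Push-forward by a Lipschitz map $\varphi$ preserves integral currents, commutes with $\bdry$, and satisfies $\M(\varphi_\#T)\leq\lip(\varphi)^k\M(T)$ in dimension $k$. The flat norm is subadditive, is at most $\M$, and does not increase under $1$-Lipschitz maps. We need three further facts, valid in every complete metric space $X$.

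\smallskip
\emph{Series.} If $S_i\in\I_k(X)$, $\sum_i\M(S_i)<\infty$, and the boundaries of the partial sums have bounded mass, then $\sum_iS_i$ converges in mass to an element of $\I_k(X)$. This holds because the integer rectifiable currents are complete with respect to mass, and mass is lower semicontinuous under pointwise convergence \cite[Sections 3 and 4]{AK}.

\smallskip
\emph{Boundaries.} If $T\in\I_k(X)$ and $k\geq1$, then $\bdry T\in\I_{k-1}(X)$ \cite[Theorem 8.6]{AK}.

\smallskip
\emph{Slices.} Let $T\in\I_k(X)$, $k\geq1$, $x\in X$ and $\beta(r):=\|T\|(B(x,r))$. By \cite[Theorems 5.6 and 5.7]{AK}, for almost every $r>0$ we have $T\rstr B(x,r)\in\I_k(X)$ and
\begin{equation}\label{eq:slice}
 \M\big(\bdry(T\rstr B(x,r))-(\bdry T)\rstr B(x,r)\big)\leq\beta'(r).
\end{equation}

\subsection{Cones and polyhedral chains}
Let $B=B(x,\rho)$ be a ball in $Y$ and $T\in\I_k(B)$. The cone $x*T\in\I_{k+1}(B)$ is the push-forward of $\bb{0,1}\times T$ under $(t,y)\mapsto x+t(y-x)$. It is additive in $T$, and
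\begin{equation}\label{eq:cone}
 \M(x*T)\leq\rho\,\M(T),\qquad\quad T=\bdry(x*T)+x*\bdry T\quad\text{if $k\geq1$},
\end{equation}
see \cite[Proposition 10.2]{AK} and \cite[Section 2]{Wenger-GAFA}. If $\rho\leq1$, then for all $k\geq0$ and $S\in\I_k(B)$ the flat norms in $B$ satisfy
\begin{equation}\label{eq:cone-flat}
 \F(x*S)\leq 2\F(S).
\end{equation}
Indeed, if $S=U+\bdry V$ in $B$, then $x*S=(x*U+V)-\bdry(x*V)$ by \eqref{eq:cone}.

Let $\Delta\subset\R^k$ be the convex hull of $0,e_1,\dots,e_k$. An oriented affine $k$-simplex in $Y$ is a current $\pm\sigma_\#\bb{\Delta}$ with $\sigma\colon\Delta\to Y$ affine, possibly degenerate. The cone over a simplex is a simplex, so $|x*P|\leq|P|$ for every polyhedral chain $P$. Every $T\in\I_0(Y)$ is polyhedral, with $|T|=\M(T)$.

Finally, let $Z$ be a Banach space and let $\sigma,\tau\colon\Delta\to Z$ be $L$-Lipschitz. Then
\begin{equation}\label{eq:homotopy}
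 \F(\tau_\#\bb{\Delta}-\sigma_\#\bb{\Delta})\leq c(k,L)\,\|\tau-\sigma\|_\infty.
\end{equation}
To see this, assume $\delta:=\|\tau-\sigma\|_\infty>0$. The map $h(t,u):=(1-t/\delta)\sigma(u)+(t/\delta)\tau(u)$ is $(L+1)$-Lipschitz on $[0,\delta]\times\Delta$, and
\[
 \tau_\#\bb{\Delta}-\sigma_\#\bb{\Delta}=h_\#(\bb{0,\delta}\times\bdry\bb{\Delta})+\bdry h_\#(\bb{0,\delta}\times\bb{\Delta}).
\]
The masses of the two Euclidean products are proportional to $\delta$, which gives \eqref{eq:homotopy}.

\section{Decomposition and approximation of integral currents}\label{sec:decomposition}

For $0<\eta\leq1$ set
\[
 \NN_\eta(T):=\M(T)+\eta\,\M(\bdry T).
\]
In this section we prove Theorem~\ref{thm:approx} together with the following decomposition theorem.

\begin{thm}\label{thm:decomposition}
For all $k\geq1$ and $C,\rho>0$ there is $\eta=\eta(k,C,\rho)\in(0,1]$ such that every $T\in\I_k(Y)$ with $\NN(T)\leq C$ can be written as $T=\sum_{i=1}^\infty Q_i$, where each $Q_i\in\I_k(Y)$ is supported in a ball of radius $\rho$ and
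\[
 \sum_{i=1}^\infty\NN_\eta(Q_i)\leq4\,\NN(T).
\]
\end{thm}

We denote by $(A_k)$ the assertion of Theorem~\ref{thm:approx} in dimension $k$, for all $C$, $\varepsilon$ and $Y$. It will be proved by induction, for which we prepare two lemmas.

\subsection{Filling small cycles}
The first lemma is the isoperimetric inequality, written in a form which includes $k=0$.

\begin{lem}\label{lem:isop}
Let $k\geq0$ and assume $(A_k)$. Then there is $\gamma_k>0$ such that, for every $m>0$, each cycle $S\in\I_k(Y)$ with $\M(S)\leq\gamma_k\,m^{k/(k+1)}$ is the boundary of some $V\in\I_{k+1}(Y)$ with $\M(V)\leq m$.
\end{lem}

\begin{proof}
Put $\gamma_k:=1/(1+K(k,1,\frac14))$. After multiplying the norm of the Banach space by $m^{-1/(k+1)}$, we may assume $m=1$. Then $\NN(S)=\M(S)\leq\gamma_k$, so the chain $P$ provided by $(A_k)$ has $|P|<1$. Thus $P=0$ and $\F(S)\leq\frac14\M(S)$. We can therefore write
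\[
 S=S_1+\bdry V_1\qquad\text{with}\qquad \M(S_1)+\M(V_1)\leq\tfrac12\M(S).
\]
Since $S_1$ is again a cycle of mass at most $\gamma_k$, the step can be repeated. We obtain $S=S_i+\bdry(V_1+\dots+V_i)$ with $\M(S_i)+\M(V_i)\leq2^{-i}\M(S)$ for all $i$. The current $V:=\sum_iV_i$ has the required properties.
\end{proof}

\subsection{Cutting off one piece}

\begin{lem}\label{lem:cut}
Let $k\geq1$ and assume $(A_{k-1})$. For all $C,\rho>0$ there is $\eta\in(0,1]$ with the following property. For every non-zero $T\in\I_k(Y)$ with $\M(T)\leq C$ there is a non-zero $Q\in\I_k(Y)$, supported in a ball of radius $\rho$, such that
\begin{equation}\label{eq:cut}
 \NN_\eta(T-Q)+\tfrac13\NN_\eta(Q)\leq\NN_\eta(T).
\end{equation}
\end{lem}

\begin{proof}
With $\gamma_{k-1}$ from Lemma~\ref{lem:isop}, define
\[
 g(t):=\max\left\{\frac{t}{2\eta},\ \frac{\gamma_{k-1}}{3}\Big(\frac t2\Big)^{\frac{k-1}{k}}\right\}
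 \qquad\text{and}\qquad G(t):=\int_0^t\frac{du}{g(u)}.
\]
Since $u^{-(k-1)/k}$ is integrable at $0$, dominated convergence shows that $G(C)\to0$ as $\eta\to0$. Fix $\eta\in(0,1]$ such that $G(C)<\rho$.

Take any $x\in\spt T$. For $r>0$ we have $\beta(r):=\|T\|(B(x,r))\in(0,C]$. The function $G\circ\beta$ is non-decreasing, so
\[
 \int_0^\rho\frac{\beta'(r)}{g(\beta(r))}\,dr=\int_0^\rho(G\circ\beta)'(r)\,dr\leq G(C)<\rho.
\]
Hence $\beta'(r)\leq g(\beta(r))$ on a subset of $(0,\rho)$ of positive measure. Choose $r$ in this subset such that, with $B:=B(x,r)$, the current $T':=T\rstr B$ is integral and \eqref{eq:slice} holds. Abbreviate
\[
 m:=\M(T')>0,\qquad b:=\|\bdry T\|(B),\qquad s:=\beta'(r).
\]
Then $s\leq g(m)$ and $\M(T-T')=\M(T)-m$, and \eqref{eq:slice} gives
\[
 \M(\bdry T')\leq b+s,\qquad \M(\bdry T-\bdry T')\leq\M(\bdry T)-b+s.
\]

Suppose first that $2\eta s\leq m+\eta b$. In this case we simply cut, taking $Q:=T'$. With $w:=m+\eta b$ we have
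\[
 \NN_\eta(Q)\leq w+\eta s\leq\tfrac32w,\qquad \NN_\eta(T-Q)\leq\NN_\eta(T)-w+\eta s\leq\NN_\eta(T)-\tfrac12w,
\]
and \eqref{eq:cut} follows.

Suppose now that $2\eta s>m+\eta b$. Then $b<2s$. Moreover $m/(2\eta)<s\leq g(m)$, so $g(m)$ equals the second term in its definition. Consequently
\[
 \M(\bdry T')\leq3s\leq\gamma_{k-1}(m/2)^{\frac{k-1}{k}}.
\]
Lemma~\ref{lem:isop}, applied in the convex set $B$, provides $V\in\I_k(B)$ with $\bdry V=\bdry T'$ and $\M(V)\leq m/2$. The cycle $Q:=T'-V$ satisfies
\[
 \tfrac12m\leq\NN_\eta(Q)\leq\tfrac32m,\qquad \NN_\eta(T-Q)\leq\NN_\eta(T)-m+\M(V)\leq\NN_\eta(T)-\tfrac12m.
\]
Thus $Q\neq0$, and \eqref{eq:cut} holds again.
\end{proof}

\subsection{Proof of Theorems \ref{thm:decomposition} and \ref{thm:approx}}\label{subsec:induction}
The assertion $(A_0)$ holds with $P=T$ and $K=1$. Let $k\geq1$ and assume $(A_{k-1})$. We prove first Theorem~\ref{thm:decomposition} in dimension $k$ and then $(A_k)$, which completes the induction.

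\begin{proof}[Proof of Theorem~\ref{thm:decomposition} in dimension $k$]
Let $\eta$ be given by Lemma~\ref{lem:cut}. Call $Q\in\I_k(Y)$ a \emph{piece} of $R\in\I_k(Y)$ if $Q$ is supported in a ball of radius $\rho$ and
\begin{equation}\label{eq:piece}
 \NN_\eta(R-Q)+\tfrac14\NN_\eta(Q)\leq\NN_\eta(R).
\end{equation}
Note that $0$ is always a piece. Set $R_0:=T$. Given $R_{i-1}$, choose a piece $Q_i$ of $R_{i-1}$ for which $\NN_\eta(Q_i)$ is at least half the supremum over all pieces of $R_{i-1}$, and set $R_i:=R_{i-1}-Q_i$. Adding the inequalities \eqref{eq:piece} gives $\NN_\eta(R_i)\leq C$ and $\sum_i\NN_\eta(Q_i)\leq4\NN(T)$. Hence $R:=T-\sum_iQ_i$ is an integral current with $\NN_\eta(R-R_i)\to0$ and $\M(R)\leq C$.

Suppose that $R\neq0$. By Lemma~\ref{lem:cut}, $R$ has a piece $Q\neq0$ for which \eqref{eq:piece} is strict. Then $Q$ is a piece of $R_i$ for all large $i$, and so $\NN_\eta(Q_{i+1})\geq\frac12\NN_\eta(Q)>0$ for these $i$. This contradicts the convergence of $\sum_i\NN_\eta(Q_i)$. Therefore $R=0$.
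\end{proof}

\begin{proof}[Proof of $(A_k)$]
Put $\rho:=\min\{1,\varepsilon/4\}$, $\eta:=\eta(k,C,\rho)$ and $K':=K(k-1,4C/\eta,\eta\rho/2)$. Write $T=\sum_iQ_i$ as in Theorem~\ref{thm:decomposition}, with $Q_i$ supported in $B_i=B(x_i,\rho)$. Since $\NN(\bdry Q_i)=\M(\bdry Q_i)\leq4C/\eta$, we may apply $(A_{k-1})$ to $\bdry Q_i$ in the convex set $B_i$. This yields a polyhedral chain $P_i$ in $B_i$ with
\[
 |P_i|\leq K'\,\M(\bdry Q_i)\qquad\text{and}\qquad\F(\bdry Q_i-P_i)\leq\tfrac12\eta\rho\,\M(\bdry Q_i),
\]
the flat norm being that of $B_i$. By \eqref{eq:cone},
\[
 Q_i-x_i*P_i=\bdry(x_i*Q_i)+x_i*(\bdry Q_i-P_i),
\]
and so \eqref{eq:cone} and \eqref{eq:cone-flat} give
\[
 \F(Q_i-x_i*P_i)\leq\rho\,\M(Q_i)+\eta\rho\,\M(\bdry Q_i)=\rho\,\NN_\eta(Q_i).
\]
The integers $|P_i|$ have sum at most $K\NN(T)$, where $K:=4K'/\eta$. Thus only finitely many $P_i$ are non-zero, and $P:=\sum_ix_i*P_i$ is a polyhedral chain with $|P|\leq K\NN(T)$. For all large $l$,
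\[
 \F(T-P)\leq\sum_{i\leq l}\F(Q_i-x_i*P_i)+\sum_{i>l}\M(Q_i)\leq4\rho\,\NN(T)+\sum_{i>l}\M(Q_i).
\]
Letting $l\to\infty$ we obtain $\F(T-P)\leq\varepsilon\NN(T)$.
\end{proof}

In particular, Lemma~\ref{lem:isop} now holds unconditionally for every $k\geq 0$.

\section{Proof of the compactness theorem}

It remains to construct a space in which the approximating simplices converge.

\begin{prop}\label{prop:embedding}
Let $L,D>0$. For each $n\in\N$ let $E_n$ be a metric space and let $\sigma_n^l\colon\Delta\to E_n$, $l\in\N$, be $L$-Lipschitz maps with images in one ball of radius $D$. After passing to a subsequence in $n$, there are a Banach space $Z$ and isometric embeddings $\varphi_n\colon E_n\hookrightarrow Z$ such that, for every $l$, the maps $\varphi_n\circ\sigma_n^l$ converge uniformly as $n\to\infty$.
\end{prop}

\begin{proof}
Define $\sigma_n\colon\N\times\Delta\to E_n$ by $\sigma_n(l,u):=\sigma_n^l(u)$, and put $\Delta_j:=\{1,\dots,j\}\times\Delta$. The functions $(p,q)\mapsto d(\sigma_n(p),\sigma_n(q))$ are uniformly bounded and equicontinuous on each of the compact sets $\Delta_j\times\Delta_j$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may pass to a subsequence for which
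\begin{equation}\label{eq:distances}
 |d(\sigma_{n+1}(p),\sigma_{n+1}(q))-d(\sigma_n(p),\sigma_n(q))|\leq2^{-n}\qquad\text{for all $n$ and all $p,q\in\Delta_n$.}
\end{equation}
Let $A$ be the set of sequences $f=(f_n)$ of $1$-Lipschitz functions $f_n\colon E_n\to\R$ such that $|f_{n+1}\circ\sigma_{n+1}-f_n\circ\sigma_n|\leq2^{-n}$ on $\Delta_n$ for every $n$. Fix $o\in\Delta_1$ and define
\[
 \varphi_n\colon E_n\to Z:=l^\infty(A),\qquad \varphi_n(y)(f):=f_n(y)-f_1(\sigma_1(o)).
\]
This makes sense because $|\varphi_n(y)(f)|\leq d(y,\sigma_n(o))+1$. Each $\varphi_n$ is $1$-Lipschitz, and $\|\varphi_{n+1}\circ\sigma_{n+1}-\varphi_n\circ\sigma_n\|\leq2^{-n}$ on $\Delta_n$, which gives the uniform convergence.

To see that $\varphi_m$ is isometric, it suffices to show that every $1$-Lipschitz function $f_m$ on $E_m$, in particular every distance function, is the $m$-th term of an element of $A$. For $n=m\pm1$, $n\geq 1$, put $j:=\min\{m,n\}$ and
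\[
 f_n(y):=\min_{p\in\Delta_j}\big[f_m(\sigma_m(p))+d(\sigma_n(p),y)\big].
\]
This function is $1$-Lipschitz, and $f_m\circ\sigma_m-2^{-j}\leq f_n\circ\sigma_n\leq f_m\circ\sigma_m$ on $\Delta_j$. The lower bound follows from \eqref{eq:distances} and $\lip(f_m)\leq 1$, and the upper bound at $q\in\Delta_j$ by taking $p=q$. Continuing in this way upwards and downwards from $m$, we obtain the desired element of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compactness}]
By the Kuratowski embedding we may regard $X_n$ as a subset of a Banach space $E_n$, with $\spt T_n$ contained in the ball $Y_n:=B(0,D)$. For all $i,n\in\N$, Theorem~\ref{thm:approx} provides a polyhedral chain $P_n^i$ in $Y_n$ such that $\F(T_n-P_n^i)\leq1/i$ and $|P_n^i|$ is bounded independently of $n$. Hence there are pairwise disjoint finite sets $J_i\subset\N$, not depending on $n$, such that
\[
 P_n^i=\sum_{l\in J_i}a_n^l\,(\sigma_n^l)_\#\bb{\Delta}
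\]
with coefficients $a_n^l\in\{-1,0,1\}$ and affine maps $\sigma_n^l\colon\Delta\to Y_n$. For unused indices $l$ take $a_n^l=0$ and $\sigma_n^l=0$. All these maps are $2D\sqrt k$-Lipschitz. Pass to a subsequence along which $a_n^l$ is eventually constant for each $l$, and then to the subsequence given by Proposition~\ref{prop:embedding}, with embeddings $\varphi_n\colon E_n\hookrightarrow Z$.

By \eqref{eq:homotopy}, for each $i$ the sequence $(\varphi_{n\#}P_n^i)_n$ is Cauchy for the flat distance in $Z$. Since $S_n:=\varphi_{n\#}T_n$ is within flat distance $1/i$ of $\varphi_{n\#}P_n^i$ for all $i$ and $n$, the sequence $(S_n)$ is Cauchy as well. Passing to a last subsequence, we can write
\[
 S_{n+1}-S_n=U_n+\bdry V_n,\qquad \M(U_n)+\M(V_n)\leq2^{-n},
\]
with $U_n\in\I_k(Z)$ and $V_n\in\I_{k+1}(Z)$. For $m\geq n$, the currents
\[
 \bdry\sum_{j=n}^mU_j=\bdry S_{m+1}-\bdry S_n\qquad\text{and}\qquad\bdry\sum_{j=n}^mV_j=S_{m+1}-S_n-\sum_{j=n}^mU_j
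\]
have mass at most $2C+1$. Therefore $\bar U_n:=\sum_{j\geq n}U_j$ and $\bar V_n:=\sum_{j\geq n}V_j$ are integral currents. The current
\[
 T:=S_n+\bar U_n+\bdry\bar V_n\in\I_k(Z)
\]
does not depend on $n$, and $\F(T-S_n)\leq\M(\bar U_n)+\M(\bar V_n)\leq2^{1-n}$. Restricting $\varphi_n$ to $X_n$ gives the first assertion.

If all $T_n$ are cycles, then so are all $U_n$ and $\bar U_n$. Since $\M(\bar U_n)\to0$, Lemma~\ref{lem:isop} shows that $\fillvol(\bar U_n)\to0$. Hence $\fillvol(T-S_n)\leq\fillvol(\bar U_n)+\M(\bar V_n)\to0$.
\end{proof}

\end{document}
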